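\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calD}{\mathcal{D}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lev}{lev}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\labelenumi}{{\rm\alph{enumi})}}

\begin{document}

\title{Schur multipliers and universal covers in polynomial time}
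\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Schur multiplier and a Schur cover of a permutation group $H$ can be computed in deterministic polynomial time. The same holds for the second cohomology group $H^2(H,V)$ of a semisimple $\Z_pH$-module $V$, and for multiplication in the corresponding extensions. As an application, the universal $(V,e)$-cover of Dietrich and Hulpke can be constructed in polynomial time, and so can the quotient produced by any fixed number of steps of their non-solvable quotient algorithm. Existing methods for these tasks rely on collection or on rewriting, for which no polynomial bound is known even in $2$-groups. We replace both by a procedure that shortens words in a central extension by braid moves on conjugates of the generators.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Second cohomology is needed whenever a finite group $H$ has to be enlarged on a computer: in the construction of covering groups, in the classification of extensions, and in quotient algorithms for finitely presented groups. The book \cite{handbook} describes these applications; a recent one in class field theory is given in \cite{BFH}. For permutation groups, Holt's algorithms for the Schur multiplier \cite{holt84} and for $H^2(H,V)$ \cite{holt85} have been in use for forty years. During the same period a large polynomial-time theory of permutation groups has been developed, which includes composition series, chief series and Sylow subgroups, see \cite{KL}. To our knowledge, the Schur multiplier has remained outside this theory, even for $2$-groups.

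Our starting point is the quotient algorithm of Dietrich \& Hulpke \cite{DH}. Its input is an epimorphism $\varphi\colon G\to H$ from a finitely presented group with $e$ generators onto a finite group, together with a simple $\Z_pH$-module $V$. Building on work of Gasch\"utz \cite{gasch}, it constructs the \emph{$(V,e)$-cover} $\hat H_{V,e}$, the largest $e$-generated extension of $H$ with a direct sum of copies of $V$. Imposing the relators of $G$ on this cover gives the largest lift of $\varphi$. The method generalises the $p$-quotient algorithm and performs well in examples. Its complexity is left open in \cite[Section~8.2]{DH}, for two reasons. The general bound used there for the number of rules in a confluent rewriting system for $H$ is $\sqrt{|H|}$, see \cite{schmidt}, and no bound is given for the number of rules applied in one multiplication.

The second difficulty is already present for $p$-groups, where rewriting is collection. Each application of a relator inserts many generators from further down a normal series. These have to be collected in turn, so the cost is multiplied once for every term of the derived series. We show that this growth can be avoided. In a central extension of $H$, a conjugate $x^g$ of a generator depends only on the image of $g$ in $H$. We may therefore treat all such conjugates as letters, and rearrange them by moves that never change their number. The main step of this paper is to show that polynomially many moves suffice to bring any word into a short form.

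\subsection{Main results}
All algorithms in this paper are deterministic. We state the results for \emph{hybrid groups}, which are extensions of a quotient of a permutation group with a solvable group, given together with subroutines for their arithmetic; see Definition~\ref{defHybrid}. Permutation groups and their quotients are hybrid groups, and for these ``polynomial time'' has its usual meaning. The groups we construct are returned as hybrid groups whose subroutines run in polynomial time. Some such format is necessary, since the double cover of $\Alt(m)$ has no faithful permutation representation of degree polynomial in $m$.

\begin{theorem}\label{thmSchur}
Let $H$ be a permutation group or, more generally, a hybrid group. The Schur multiplier $H_2(H,\Z)$ and a Schur cover of $H$ can be computed in polynomial time.
\end{theorem}

Our second result concerns modules with non-trivial action. The module is part of the input and is given by matrices.

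\begin{theorem}\label{thmCohom}
Let $H$ be a hybrid group and let $V$ be a semisimple $\Z_pH$-module. A basis of $H^2(H,V)$ can be computed in polynomial time. It is represented by cocycles that can be evaluated in polynomial time. The coordinates of any normalised cocycle can be found in polynomial time from a subroutine that evaluates it.
\end{theorem}

Both theorems are proved in Section~\ref{secCohom}. Corollary~\ref{corLoewy} extends Theorem~\ref{thmCohom} to modules of bounded Loewy length. In Section~\ref{secCover} we deduce the following two results on quotient algorithms.

\begin{theorem}\label{thmCover}
Given a hybrid group $H$, a list of $e$ generators of $H$, and a simple $\Z_pH$-module $V$, the cover $\hat H_{V,e}$ can be constructed in polynomial time.
\end{theorem}

\begin{theorem}\label{thmLift}
Let $\varphi\colon G\to H$ be an epimorphism from a finitely presented group onto a hybrid group, and let $V$ be a simple $\Z_pH$-module. In polynomial time one can construct the largest quotient $K$ of $G$ such that $\varphi$ factors through $K$ and the kernel of $K\to H$ is a direct sum of copies of $V$. Any fixed number of successive lifts of this kind takes polynomial time.
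\end{theorem}

For non-solvable groups the proofs depend on the classification of finite simple groups, through the algorithms quoted in Lemma~\ref{lemKnown}.

\subsection{Comparison with other algorithms}
If $H$ is given by its multiplication table, then $H^2(H,V)$ can be found by linear algebra on cochains, see for example \cite{GQ}. This takes time polynomial in $|H|$, which can be exponential in the degree of a permutation group. Holt's algorithms work with a polycyclic presentation of a Sylow subgroup, and so depend on collection. The cost of collection has been studied by Leedham-Green \& Soicher \cite{LGS} and by Newman \& Niemeyer \cite{NN}. The latter prove that, for a suitable presentation, one multiplication takes at most $N^{3d-1}$ steps, where $N$ is the maximal length of a normal word and $d$ is the derived length. A $2$-subgroup of $\Sym(m)$ can have derived length $\log_2 m$, so this bound is quasipolynomial. The exponents in our bounds do not depend on the structure of $H$.

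Like \cite{DH}, we describe extensions by attaching tails to relators, and we obtain lifts as quotients of the cover. The new part is the evaluation of tails. The moves in Section~\ref{secSolv} are composites of the classical Hurwitz moves. The use of spare entries to absorb their side effects goes back to the Conway--Parker theorem, see \cite[Appendix]{FV}, and has an analogue for surfaces in \cite{DT}; those results classify orbits for a fixed finite group. Our short forms are related to the classical bounds on commutator width, see \cite{segal}. The decomposition in Section~\ref{secTrivial} is similar in spirit to the special polycyclic presentations of \cite{CELG}, and Section~\ref{secCohom} uses the standard presentation attached to a subgroup chain.

\subsection{Notation}
We write $\Z_q$ for the integers modulo $q$, and $p$ always denotes a prime. Groups act on the right, $x^g=g^{-1}xg$, and modules are written additively. The fixed points of $N$ in a module $V$ are denoted by $V^N$. For a list $X$ of group elements, $F(X)$ is the free group with one generator for each entry of $X$, and $\bar w$ is the value of the word $w\in F(X)$. A \emph{relator} is any word with $\bar w=1$. Words are written out letter by letter unless we say otherwise.

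\section{Hybrid groups and tail maps}

\noindent In this section we fix the model of computation and recall the description of $H^2(H,V)$ in terms of a presentation.

\subsection{Hybrid groups}
The following definition is an abstract version of the data structure in \cite[Section~8.1]{DH}, from which we borrow the name. It does not involve a rewriting system.

\begin{definition}\label{defHybrid}
A \emph{hybrid group} is a finite group $H$ together with
\begin{enumerate}
\item an epimorphism $\pi\colon H\to L/L_0$, where $L_0\unlhd L\leq\Sym(m)$ are given by generators;
\item a series $\ker\pi=N_1>\dots>N_{c+1}=1$ of normal subgroups of $H$ with elementary abelian factors, and a sequence $x_1,\dots,x_l$ that lists preimages of bases of $N_1/N_2,\dots,N_c/N_{c+1}$ in this order.
\end{enumerate}
If $x_j$ belongs to the basis of $N_i/N_{i+1}$, then we set $\lev(j)=i$ and denote the exponent of this factor by $p_j$. Every element of $\ker\pi$ has a unique \emph{normal word} $x_1^{a_1}\cdots x_l^{a_l}$ with $0\leq a_j<p_j$. We assume subroutines for the following \emph{basic operations}: products, inverses and comparisons in $H$, images and preimages under $\pi$, and normal words. The \emph{size} of $H$ is $n=m+p_1+\dots+p_l$.
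\end{definition}

\emph{Polynomial} means bounded by a polynomial in $n$ and the length of the remaining input, and a basic operation counts as one step. Note that $\log|H|\leq n\log n$. Quotients of permutation groups are the case $l=0$. By Luks \cite{luks92}, a solvable matrix group over a finite field can be put into this form in polynomial time, provided the primes dividing its order are polynomially bounded.

Modules have the form $V=\Z_q^d$ and are given by the matrices of a generating set of $H$. Lemma~\ref{lemKnown}a) below then provides the matrix of any element. The modulus $q$ is written in binary, but the prime $p$ of Theorems~\ref{thmCover} and~\ref{thmLift} is counted in unary because it contributes to the size of the output. Linear algebra over $\Z$ and $\Z_q$ takes polynomial time, see \cite{KB}.

The \emph{standard subgroups} of $H$ are the full preimages of subgroups of $\pi(H)$ and the groups $\langle x_k,\dots,x_l\rangle$. They are hybrid groups of size at most $n$. A generating list $X$ of a group is \emph{efficient} if it comes with a polynomial-time procedure that assigns to each element $h$ a word $\sigma(h)$ over $X$ with value $h$; we take $\sigma(1)$ to be empty. We use the following known algorithms.

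\begin{lemma}\label{lemKnown}
For a hybrid group $H$, the following can be done in polynomial time.
\begin{enumerate}
\item Find an efficient generating list. Given any generators of $H$, find a straight-line program from them to a given element.
\item Find a chief series and a composition series of $\pi(H)$, the simple direct factors of each non-abelian chief factor, and a faithful action on at most $m$ points of each non-abelian composition factor.
\item Given $U\unlhd K\leq\pi(H)$, find a Sylow $2$-subgroup $P$ of $U$ and the groups $N_K(P)$ and $N_U(P)$, and write a given element of $K$ as a product $ku$ with $k\in N_K(P)$ and $u\in U$.
\item Given a non-abelian simple group $T\leq\Sym(m)$ with $|T|\geq m^9$, find an isomorphism, computable in both directions, either to $\Alt(d)$ with $d\leq m$, or to a simple classical group given by its natural module $W$ and form. Here $|W|$ is polynomial in $m$.
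\end{enumerate}
\end{lemma}

Part a) is the sifting algorithm of \cite{FHL}, applied to the chain formed by the preimages of a stabiliser chain and the groups $\langle x_k,\dots,x_l\rangle$. For b) see \cite{luks87,KL}, for c) see \cite{kantor85,kantor90,KL}, and for d) see \cite{kantor85,KLM}.

\subsection{Tail maps}
Let $F$ be a free group with an epimorphism $w\mapsto\bar w$ onto $H$, let $R$ be its kernel, and let $V$ be an $H$-module.

\begin{definition}
A \emph{tail map} is a homomorphism $f\colon R\to V$ with $f(w^u)=f(w)\bar u$ for all $w\in R$ and $u\in F$. The tail maps form an abelian group $\calT(F)$.
\end{definition}

If generators of $H$ are lifted to an extension of $H$ with $V$, then evaluating relators at the lifts gives a tail map. Conversely, let $f$ be a tail map and let $\sigma\colon H\to F$ be a section with $\sigma(1)=1$. Then
\begin{equation}\label{eqCocycle}
\gamma_f(g,h)=f\bigl(\sigma(gh)^{-1}\sigma(g)\sigma(h)\bigr)
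\end{equation}
is a $2$-cocycle. The associated extension $E_f$ is the set $H\times V$ with multiplication $(g,v)(h,v')=(gh,\,vh+v'+\gamma_f(g,h))$, and
\begin{equation}\label{eqPhi}
\Phi_f\colon F\to E_f,\qquad w\mapsto\bigl(\bar w,\,f(\sigma(\bar w)^{-1}w)\bigr),
\end{equation}
is a homomorphism that restricts to $f$ on $R$. Let $\calD(F)\leq\calT(F)$ consist of the restrictions to $R$ of the derivations $F\to V$. By MacLane's theorem, see \cite[Section~11.4]{rob}, the map $f\mapsto\gamma_f$ induces an isomorphism
\begin{equation}\label{eqMacLane}
\calT(F)/\calD(F)\cong H^2(H,V).
\end{equation}

\begin{lemma}\label{lemFree}
Let $F^*=F*F(Y)$, mapped to $H$ by sending the new generators $y\in Y$ to $1$. Then $f\mapsto (f|_R,(f(y))_{y\in Y})$ is an isomorphism $\calT(F^*)\to\calT(F)\oplus V^Y$. A relator $w=u_0y_1^{\epsilon_1}u_1\cdots y_k^{\epsilon_k}u_k$ with $u_j\in F$ and $y_j\in Y$ satisfies
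\[
f(w)=f(u_0u_1\cdots u_k)+\sum\nolimits_{j=1}^k\epsilon_jf(y_j)\,\bar u_j\cdots\bar u_k.
\]
\end{lemma}
\begin{proof}
We have $w=u_0\cdots u_k\prod_j(y_j^{\epsilon_j})^{u_j\cdots u_k}$, which gives the formula and injectivity. Given $f\in\calT(F)$ and vectors $v_y$, extend $\Phi_f$ to $F^*$ by $y\mapsto(1,v_y)$. Its restriction to the relators is the required tail map.
\end{proof}

\section{Evaluators and normal subgroups}\label{secEval}

\noindent To use \eqref{eqCocycle} and \eqref{eqMacLane}, we have to compute the value of a tail map on an arbitrary relator from its values on a short list of relators. Throughout this section, $K$ is a subgroup of a hybrid group and $V$ is a $K$-module.

\begin{definition}\label{defEval}
An \emph{evaluator} for $(K,V)$ consists of an efficient generating list $X$ of $K$, a list $\calR=(r_1,\dots,r_s)$ of relators over $X$, and a procedure that, given a relator $w$ over $X$, returns endomorphisms $\lambda_1,\dots,\lambda_s$ of the abelian group $V$ such that
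\begin{equation}\label{eqEval}
f(w)=f(r_1)\lambda_1+\dots+f(r_s)\lambda_s\qquad\text{for all }f\in\calT(F(X)).
\end{equation}
A \emph{filling} for a group consists of an efficient generating list, a list of relators, and a procedure that writes any relator, in the free group, as a product of conjugates of the listed relators and their inverses.
\end{definition}

We say that a group \emph{has} an evaluator or a filling if one can be constructed in polynomial time and its procedure runs in polynomial time. Each lemma in this section may increase the degree of these polynomials, so we shall nest the lemmas only to bounded depth.

If $\bar u=\bar v$, then to \emph{transform} $u$ into $v$ means to compute an expression \eqref{eqEval} for $v^{-1}u$. Transformations can be composed and inverted. They can also be applied to subwords, since $(avb)^{-1}(aub)=(v^{-1}u)^b$. Thus we may pass to a freely equal word or apply a relator from $\calR$, and our task is to transform every relator into the empty word. A tail map restricts to a tail map for the subgroup generated by a sublist of $X$. Hence an evaluator for that subgroup may be applied to subwords over the sublist, once its relators have been added to $\calR$.

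\begin{lemma}\label{lemChange}
If $(K,V)$ has an evaluator, then it has one on every efficient generating list. If $V$ is given as a direct sum of submodules $V_i$ and every $(K,V_i)$ has an evaluator, then so has $(K,V)$.
\end{lemma}
\begin{proof}
Let $X$ and $\calR$ belong to the given evaluator and let $Y$ be efficient. Writing each list in terms of the other gives homomorphisms $\alpha\colon F(Y)\to F(X)$ and $\beta\colon F(X)\to F(Y)$ that preserve values. Take the relators $y^{-1}\beta(\alpha(y))$ for $y\in Y$ and $\beta(r)$ for $r\in\calR$. The former transform a relator $w$ over $Y$ into $\beta(\alpha(w))$. If $f$ is a tail map, then so is $f\circ\beta$, and it remains to apply the given evaluator to $\alpha(w)$. For the second claim, move all evaluators to one generating list and treat the components of $f$ separately.
\end{proof}

\begin{lemma}\label{lemSeparate}
Let $N\unlhd K$, suppose that $(N,V)$ has an evaluator on the list $Y$ with words $\sigma_N$, and let $Z$ be a list of elements of $K$. After adding polynomially many relators, we can transform in polynomial time
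\begin{enumerate}
\item $u^w$ into $\sigma_N(\bar u^{\bar w})$, for words $u$ over $Y$ and $w$ over $Z\cup Y$;
\item a word $w$ over $Z\cup Y$ into $w_Z\,\sigma_N(\bar w_Z^{-1}\bar w)$, where $w_Z$ arises from $w$ by deleting the letters of $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Add the relators $\sigma_N(\bar y^{\bar z})^{-1}y^z$ for all $y\in Y$ and all letters $z\in(Z\cup Y)^{\pm1}$. They transform $u^z$ into a word over $Y$, which the evaluator transforms into $\sigma_N(\bar u^{\bar z})$. The length of this word is bounded independently of $u$, so repeating the step for each letter of $w$ proves a). For b), read $w$ from left to right and keep the part read so far in the required form. A new letter of $Y^{\pm1}$ is absorbed by the evaluator. For a new letter $z\in Z^{\pm 1}$ use $uz=zu^z$ and a).
\end{proof}

\begin{lemma}\label{lemUp}
Let $N\unlhd K$ and suppose that $(N,V)$ has an evaluator. Then $(K,V)$ has an evaluator in each of the following cases.
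\begin{enumerate}
\item The group $K/N$ has a filling, and images and preimages under $K\to K/N$ can be computed in polynomial time.
\item The group $K$ has an efficient generating list, and $V$ is a $\Z_pK$-module with $V^N=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the notation of Lemma~\ref{lemSeparate}.

a) Let $Z$ consist of preimages of the generators of the filling; then $Z\cup Y$ is efficient. For each relator $r$ listed in the filling, read as a word over $Z$, add the relator $\sigma_N(\bar r)^{-1}r$. Transform a given relator $w$ into $w_Zu$ with $u$ over $Y$. The filling writes $w_Z$ as a product of conjugates $(r^{\pm1})^v$, and we replace each $r$ by $\sigma_N(\bar r)$. Deleting the letters of $Y$ from the result leaves a freely trivial word. A second application of Lemma~\ref{lemSeparate}b) therefore gives a relator over $Y$, which the evaluator for $N$ handles.

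b) Let $Z$ be efficient for $K$, let $w$ be a relator over $Z\cup Y$, and let $y\in Y$. By Lemma~\ref{lemSeparate}a) we can transform $y^w$ into $\sigma_N(\bar y)$, and then into $y$. This gives an expression \eqref{eqEval} for
\[
f(y^{-1}y^w)=f\bigl((w^{-1})^yw\bigr)=f(w)(1-\bar y).
\]
The linear map $V\to V^Y$, $v\mapsto(v(1-\bar y))_{y\in Y}$, has kernel $V^N=0$. Applying a left inverse of it gives an expression for $f(w)$.
\end{proof}

\section{Central extensions of solvable groups}\label{secSolv}

\noindent This section contains the main new construction. Let $Q$ be a solvable hybrid group. After adding the preimages of a chief series of $\pi(Q)$ to its series, which keeps the size polynomial, we may assume that $Q=N_1$. Normal words then have length less than $n$, and we use them as the words $\sigma(h)$. Let $F=F(x_1,\dots,x_l)$, let $R$ be the kernel of $F\to Q$, and set
\[
\Gamma=F/[R,F].
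\]
As $R/[R,F]$ is central in $\Gamma$, conjugation induces an action of $Q$ on $\Gamma$.

\subsection{Syllables and buffers}

\begin{definition}
A \emph{syllable} of type $j$ is an element $(x_j^a)^g\in\Gamma$ with $a\in\Z$ and $g\in Q$. It is stored as the triple $(j,a,g)$, with $a$ in binary. A \emph{buffer} is a product $B=b_lb_{l-1}\cdots b_1$ of syllables $b_j=x_j^{g_j}$ such that
\begin{equation}\label{eqBuffer}
\bar b_j\in \bar x_jN_{\lev(j)+1}\qquad\text{for all }j.
\end{equation}
We write $B_0=x_lx_{l-1}\cdots x_1$ for the buffer with all $g_j=1$.
\end{definition}

The next lemma says that a buffer can absorb an arbitrary conjugation of the syllable next to it.

\begin{lemma}\label{lemSteer}
Given a syllable $y$, a buffer $B$ and $g\in Q$, one can compute in polynomial time a buffer $B'$ with $yB=y^gB'$ in $\Gamma$.
\end{lemma}
\begin{proof}
Elements $z,b$ of any group satisfy $zb=z^b\,b^{zb}$. Taking $z=y^A$ and multiplying by $A$ on the left, we obtain
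\begin{equation}\label{eqPush}
y\,A\,b=y^s\,A\,b^t,\qquad\text{where }s=AbA^{-1}\text{ and }t=y^Ab.
\end{equation}
We apply this when $b=b_j$ is an entry of the buffer, $y$ is a syllable to its left, and $A$ is the product of the buffer entries between them. We call this \emph{pushing $y$ against $b_j$}. A push changes two syllables and preserves the total product. It only requires $\bar s$ and $\bar t$, which are computed in $Q$.

Let $i=\lev(j)$ and suppose that $b_j$ satisfies \eqref{eqBuffer}. The entries of $A$ are conjugates of generators $x_k$ with $k>j$, so $\bar A\in N_i$ and $\bar t\in\bar yN_i$. Since $N_i/N_{i+1}$ is abelian, it follows that
\begin{equation}\label{eqEffect}
\bar s\in\bar x_jN_{i+1}\qquad\text{and}\qquad \bar b_j^{\,\bar t}\in\bar x_j^{\,\bar y}N_{i+1}.
\end{equation}

To \emph{steer} a syllable $y$ with \emph{target} $h\in Q$, we repeat the following step while $h\ne1$. Let $x_j$ be the first letter of the normal word of $h$; push $y$ against $b_j$, and replace $h$ by $\bar s^{-1}h$. The element $y^h$ is unchanged by this step. By \eqref{eqEffect}, the exponent of $x_j$ in the normal word of $h$ drops by one, and the earlier exponents remain zero. Hence the process ends after at most $\sum_j(p_j-1)<n$ steps, provided that \eqref{eqBuffer} holds for each entry at the time it is used.

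We steer the given syllable $y$ with target $g$. A push against $b_j$ may destroy \eqref{eqBuffer} for this one entry, and we repair it immediately. Let $i=\lev(j)$, and let $\bar y$ be the value of $y$ before the push. We steer the new entry $b_j$ with target $\bar y^{-1}$, and stop as soon as its target $h'$ lies in $N_i$. Until then, $b_j$ is only pushed against entries $b_k$ with $\lev(k)<i$, and these stand to its right. As $\bar b_j\in N_i$ centralises $N_{\lev(k)}/N_{\lev(k)+1}$, the second part of \eqref{eqEffect} shows that each such $b_k$ still satisfies \eqref{eqBuffer} after the push. Thus a repair never causes another repair. During the repair the element $\bar b_j^{\,h'}$ is constant, and by \eqref{eqEffect} it lies in $\bar x_jN_{i+1}$. At the end $h'\in N_i$, so $\bar b_j\in\bar x_jN_{i+1}$ as required.

Each repair takes fewer than $n$ pushes. After at most $n^2$ pushes in total, $y$ has been replaced by $y^g$ and $B$ by a buffer $B'$.
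\end{proof}

\subsection{Shortening words}
Since $[R,F]\leq[F,F]$, every $w\in\Gamma$ has a well-defined exponent sum in each generator.

\begin{lemma}\label{lemCompact}
Given $w\in\Gamma$ as a product of syllables, one can compute in polynomial time a buffer $B$ such that
\begin{equation}\label{eqCompact}
w=x_1^{a_1}\cdots x_l^{a_l}\,B\,B_0^{-1},
\end{equation}
where $a_j$ is the exponent sum of $w$ in $x_j$.
\end{lemma}
\begin{proof}
We maintain an equation $wB_0=CDB$, where $C$ is a product of powers of generators, $D$ is a product of syllables, and $B$ is a buffer. Initially $C$ is empty, $D=w$, and $B=B_0$. Choose a syllable $y$ of least type in $D$, and move it to the right end of $D$ by the rule $yz=zy^z$. It now has the form $(x_j^a)^g$, and Lemma~\ref{lemSteer} replaces it by $x_j^a$ while changing the buffer. Move this power to the left end of $D$ by the rule $zy=yz^y$, and transfer it to $C$. Each round removes one syllable from $D$ and preserves the types and exponents of the others. When $D$ is empty, the powers in $C$ are sorted by type, which gives \eqref{eqCompact}.
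\end{proof}

Let $\rho_j=x_j^{p_j}\sigma(\bar x_j^{\,p_j})^{-1}$ be the $j$-th power relator. Its second factor involves only generators $x_k$ with $k>j$.

\begin{proposition}\label{propShort}
Given a word $w\in F$, one can compute in polynomial time a word $w'$ of length at most $2n^2$ and integers $c_1,\dots,c_l$, written in binary, such that
\[
w\equiv w'\rho_1^{c_1}\cdots\rho_l^{c_l}\pmod{[R,F]}.
\]
\end{proposition}
\begin{proof}
The exponent sums of $\rho_1,\dots,\rho_l$ form a triangular matrix with diagonal $p_1,\dots,p_l$ and entries of absolute value at most $n$. We can therefore choose $c_1,\dots,c_l$ in turn so that the exponent sums $a_j$ of $v=w\rho_1^{-c_1}\cdots\rho_l^{-c_l}$ satisfy $0\leq a_j<p_j$. Each $c_j$ has $O(\log(|w|+1)+l\log n)$ bits.

An expression \eqref{eqCompact} is a product of $3l$ syllables, so Lemma~\ref{lemCompact} brings the product of two such expressions back into the same form. The integers that occur are the exponent sums of the elements represented. Repeated squaring thus gives the form \eqref{eqCompact} for each $\rho_j^{-c_j}$, and then for $v$, in polynomial time. In the expression for $v$, write each buffer entry $x_j^{g_j}$ as $\sigma(g_j)^{-1}x_j\sigma(g_j)$. The resulting word $w'$ has length at most $n+2nl\leq 2n^2$. Since the $\rho_j$ are central in $\Gamma$, the congruence follows.
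\end{proof}

We can now descend through the whole polycyclic series, shortening the word at every step.

\begin{theorem}\label{thmSolv}
If $Q$ is a solvable hybrid group that acts trivially on $V$, then $(Q,V)$ has an evaluator.
\end{theorem}
\begin{proof}
Let $\calR$ consist of the $\rho_j$ and of the relators that equate $x_k^ax_jx_k^{-a}$ with its normal word, for $k<j$ and $0<a<p_k$. Let $w$ be a relator over $x_k,\dots,x_l$. We apply Proposition~\ref{propShort} to the group $\langle x_k,\dots,x_l\rangle$, whose power relators are $\rho_k,\dots,\rho_l$. Tail maps with values in a trivial module vanish on $[R,F]$, so $f(w)=f(w')+\sum_jc_jf(\rho_j)$. This transforms $w$ into a relator $w'$ over $x_k,\dots,x_l$ of length at most $2n^2$.

Now read $w'$ from left to right, and keep the part read so far in the form $ux_k^a$, with $u$ over $x_{k+1},\dots,x_l$ and $0\leq a<p_k$. Each new letter requires at most one relator from $\calR$ and appends fewer than $n$ letters to $u$. At the end $a=0$, because $w'$ is a relator. We have transformed $w$ into a relator over $x_{k+1},\dots,x_l$ of length at most $2n^3$. This bound depends neither on $w$ nor on $k$, so carrying out the step for $k=1,\dots,l$ takes polynomial time and ends with the empty word.
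\end{proof}

\section{Evaluators for non-solvable groups}

\noindent We extend Theorem~\ref{thmSolv} first to all hybrid groups and then to semisimple modules. Both steps need fillings for the composition factors.

\subsection{Fillings for simple groups}
The next two lemmas are applied to permutation groups of polynomial degree.

\begin{lemma}\label{lemFill}
Groups of polynomial order have fillings. The property of having a filling passes to direct products with polynomially many factors, to subgroups of polynomial index, and to quotients by normal subgroups of polynomial order.
\end{lemma}
\begin{proof}
For a group of polynomial order, use its multiplication table. For a direct product, add the commutators of generators from different factors, sort the word, and treat the factors separately. For a subgroup, choose a Schreier transversal. Take the non-trivial Schreier generators, which freely generate a subgroup $F_1$ of the free group, and the relators $trt^{-1}$ with $t$ in the transversal and $r$ listed. Every conjugate of $r$ is an $F_1$-conjugate of some $trt^{-1}$, so Reidemeister--Schreier rewriting gives the required products. For the quotient by $N$, add the relators $\sigma(z)$ with $z\in N$, and write $w=(w\sigma(\bar w)^{-1})\sigma(\bar w)$ when $\bar w\in N$.
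\end{proof}

\begin{lemma}\label{lemChain}
Let $I=I_0\geq\dots\geq I_k=1$, let $Z=Z^{-1}\subseteq I$ contain $1$, and set $Z_i=Z\cap I_i$. Let $C$ be a constant. Suppose that each $Z_i$ with $i<k$ contains a right transversal $A_i$ of $I_{i+1}$ in $I_i$ with $1\in A_i$, and that every element of $A_iZ_iA_i^{-1}\cap I_{i+1}$ is a product of at most $C$ elements of $Z_{i+1}$. If $|Z|$, $k$ and $C^k$ are polynomial, then every $I_i$ has a filling.
\end{lemma}
\begin{proof}
It suffices to treat $I_0$. Sifting shows that $Z$ is efficient. We list all relators over $Z$ of length at most $C+3$; in particular, inverse letters can be replaced by letters. Let $z_1\cdots z_s$ be a relator over $Z_i$, and let $t_j\in A_i$ represent the coset of $z_1\cdots z_j$, with $t_0$ and $t_s$ read as empty words. The relator is freely equal to $\prod_jt_{j-1}z_jt_j^{-1}$. One listed relator replaces each factor by a word of length at most $C$ over $Z_{i+1}$. After $k$ rounds the length has grown by a factor of at most $C^k$, and every letter is itself a listed relator.
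\end{proof}

The following fact about classical groups is a consequence of Witt's theorem; a proof is given in Appendix~\ref{app}. For a quadratic form, non-degeneracy refers to the associated bilinear form. This covers all simple classical groups, since orthogonal groups of odd dimension in characteristic $2$ are symplectic groups.

\begin{lemma}\label{lemWitt}
Let $W$ be a finite vector space, and let $I$ be $\GL(W)$ or the isometry group of a non-degenerate alternating, hermitian or quadratic form on $W$. There is a chain $I=I_0\geq\dots\geq I_k=1$ with $k\leq\dim W$, computable in time polynomial in $|W|$, with the following properties, where $Z=\{g\in I:\rk(g-1)\leq8\}$.
\begin{enumerate}
\item Every right coset of $I_{i+1}$ in $I_i$ meets $Z$.
\item Every $g\in I_i$ is a product of at most $2\rk(g-1)$ elements of $Z\cap I_i$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{propSimple}
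Let $T$ be a composition factor of a hybrid group. One can find in polynomial time a chain $T=T_0\geq\dots\geq T_k=1$ with polynomial indices $|T_i:T_{i+1}|$ such that every $T_i$ has a filling.
\end{proposition}
\begin{proof}
If $T$ is abelian or $|T|<m^9$, take the chain $T>1$. Otherwise we apply Lemma~\ref{lemKnown}d).

Suppose that $T=\Alt(d)$. Consider the chain of point stabilisers $I_i=\Sym(d-i)$, and let $Z$ consist of $1$ and the transpositions. With $c=d-i$, take $A_i=\{(a,c):a\leq c\}$, where $(c,c)=1$. Let $z\in Z_i$ map $a$ to $b$. If $a=b$, then $(a,c)z(b,c)$ is conjugate to $z$. If $a\ne b$, then $z=(a,b)$ and $(a,c)z(b,c)$ equals $1$ or $(a,b)$. Hence Lemma~\ref{lemChain} applies with $C=1$, and the groups $T_i=T\cap I_i$ have fillings by Lemma~\ref{lemFill}.

Suppose that $T$ is classical with natural module $W$, and use the notation of Lemma~\ref{lemWitt}. Counting matrices of rank at most $8$ gives $|Z|\leq|W|^{16}$, which also bounds the indices $|I_i:I_{i+1}|$. A product $g$ of three elements of $Z$ has $\rk(g-1)\leq24$. Hence Lemma~\ref{lemChain} applies with $C=48$, since $48^{\dim W}\leq|W|^6$. We have $T=\Omega/Z(\Omega)$ for a normal subgroup $\Omega$ of $I$, where $|I:\Omega|$ and $|Z(\Omega)|$ are at most $|W|$. By Lemma~\ref{lemFill}, the images $T_i$ of the groups $\Omega\cap I_i$ have fillings.
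\end{proof}

It follows with Lemma~\ref{lemFill} that the factors $N_i/N_{i+1}$ and the chief factors of $\pi(H)$ have fillings.

\subsection{Trivial modules}\label{secTrivial}
Applying Lemma~\ref{lemUp}a) along a chief series would multiply the cost once for each factor. We use the Frattini argument instead, which makes the costs add up.

\begin{theorem}\label{thmTrivial}
If $H$ is a hybrid group that acts trivially on $V$, then $(H,V)$ has an evaluator.
\end{theorem}
\begin{proof}
We construct subgroups $H=K_0>K_1>\dots>K_r$ and $U_j\unlhd K_j$, all containing $\ker\pi$. If $K_j$ is solvable, set $r=j$ and $U_r=K_r$. Otherwise, let $\pi(U_j)$ be the smallest non-solvable term of a chief series of $\pi(K_j)$. Let $P$ be a Sylow $2$-subgroup of $\pi(U_j)$, and let $\pi(K_{j+1})$ be its normaliser in $\pi(K_j)$. The image of $P$ in the non-abelian chief factor at the top of $\pi(U_j)$ is not normal, so $K_{j+1}<K_j$ and $r\leq\log_2|H|$. The Frattini argument gives $K_j=K_{j+1}U_j$. By Lemma~\ref{lemKnown}, these groups and the intersections $D_j=K_{j+1}\cap U_j$ can be found in polynomial time.

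Each $U_j$ has a solvable normal standard subgroup whose quotient is trivial or a chief factor of $\pi(K_j)$. By Theorem~\ref{thmSolv} and one application of Lemma~\ref{lemUp}a), the pair $(U_j,V)$ has an evaluator, say on the list $X_j$. For $j<r$ we may assume by Lemma~\ref{lemChange} that $X_j$ contains an efficient generating list $Y_j$ of $D_j$. Set $Z_j=X_j\cup\dots\cup X_r$. Repeated use of Lemma~\ref{lemKnown}c) writes any element of $K_j$ as $u_r\cdots u_j$ with $u_i\in U_i$, so $Z_j$ is efficient for $K_j$.

Let $\calR$ consist of the relators of all these evaluators and, for each $j<r$, of two further families: the relators of Lemma~\ref{lemSeparate} for $N=U_j$ and $Z=Z_{j+1}$, and relators that equate each element of $Y_j$ with a word over $Z_{j+1}$.

Let $w$ be a relator over $Z_j$ with $j<r$. Lemma~\ref{lemSeparate}b) transforms it into $w'u$, where $w'$ is a word over $Z_{j+1}$ that is no longer than $w$, and $u$ is a word over $X_j$. Now $\bar u=(\bar w')^{-1}$ lies in $D_j$. The evaluator for $U_j$ transforms $u$ into the chosen word for $\bar u$ over $Y_j$, and we replace its letters by words over $Z_{j+1}$. The result is a relator over $Z_{j+1}$ whose length exceeds that of $w$ by at most a fixed polynomial in $n$. This step uses no evaluator other than that of $U_j$. After $r$ steps, and in polynomial time overall, we reach a relator over $X_r$, to which we apply the evaluator for $U_r$.
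\end{proof}

\subsection{Semisimple modules}

\begin{theorem}\label{thmSemi}
If $H$ is a hybrid group and $V$ is a semisimple $\Z_pH$-module, then $(H,V)$ has an evaluator.
\end{theorem}
\begin{proof}
Let $1=M_0<\dots<M_s=H$ be the normal series formed by the $N_i$ and the preimages of a chief series of $\pi(H)$. Its terms are standard subgroups and its factors have fillings. By Clifford's theorem, $V$ is semisimple as a module for each $M_i$. Hence $V^{M_{i-1}}=V^{M_i}\oplus V_i$, where $V_i=[V^{M_{i-1}},M_i]$ is an $H$-submodule. Linear algebra therefore gives a decomposition
\[
V=V^H\oplus V_1\oplus\dots\oplus V_s.
\]
By Lemma~\ref{lemChange} it suffices to treat the summands, and Theorem~\ref{thmTrivial} deals with $V^H$. Since $M_{i-1}$ acts trivially on $V_i$, that theorem also gives an evaluator for $(M_{i-1},V_i)$. Lemma~\ref{lemUp}a) then gives one for $(M_i,V_i)$. As $V_i^{M_i}=0$, Lemma~\ref{lemUp}b) gives one for $(H,V_i)$.
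\end{proof}

\section{Computing cohomology via evaluators}\label{secCohom}

\noindent An evaluator allows us to store a tail map as the vector of its values on $\calR$. It remains to determine which vectors occur. The linear conditions below take the place of the confluence conditions in \cite[Section~7]{DH}.

\subsection{Finding all tail maps}

\begin{proposition}\label{propTails}
Let $H$ be a hybrid group, and let $V$ be a trivial module or a semisimple $\Z_pH$-module. One can compute in polynomial time an evaluator for $(H,V)$ such that $\langle X\mid\calR\rangle$ is a presentation of $H$, together with generators of $\calT(F(X))\leq V^{\calR}$.
\end{proposition}
\begin{proof}
Take a composition series of $H$ consisting of standard subgroups, and refine it by Proposition~\ref{propSimple} to a chain $H=G_0>\dots>G_k=1$ with polynomial indices. Each $G_i$ has a normal subgroup $N$ that is a term of the composition series and for which $G_i/N$ has a filling. As $N$ is subnormal in $H$, the module $V$ remains trivial or semisimple for $N$. By Theorems~\ref{thmTrivial} and~\ref{thmSemi} and Lemma~\ref{lemUp}a), each $(G_i,V)$ has an evaluator. These evaluators are constructed independently of one another.

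Let $A_i$ be a right transversal of $G_{i+1}$ in $G_i$ containing $1$, which we read as the empty word. Let $X_i$ be the union of the sets $A_j\setminus\{1\}$ with $j\geq i$. This list is efficient for $G_i$, and we move the evaluator for $G_i$ to it. Put $F_i=F(X_i)$, and let $R_i$ be the kernel of $F_i\to G_i$. For $1\ne t\in A_i$ and $x\in X_i$, let $t'\in A_i$ represent the coset of $tx$, and define the relator
\[
r_{t,x}=tx(t')^{-1}u_{t,x}^{-1},
\]
where $u_{t,x}$ is the chosen word over $X_{i+1}$ for the value of $tx(t')^{-1}$. Let $\calS_k$ be empty, and let $\calS_i$ consist of $\calS_{i+1}$ and these relators. We add $\calS_i$ to the relator list of the evaluator for $G_i$.

Let $F^*$ be the preimage of $G_{i+1}$ in $F_i$. Since $A_i$ is a Schreier transversal, $F^*$ is free on $X_{i+1}$ and the words $tx(t')^{-1}$ with $t\neq1$. It is therefore also free on $X_{i+1}$ and the $r_{t,x}$. By induction, $R_i$ is the normal closure of $\calS_i$. Moreover, Lemma~\ref{lemFree} describes $\calT(F^*)$: an element $f$ is given by an element of $\calT(F_{i+1})$ and arbitrary values $f(r_{t,x})$. Given these data and $w\in R_i$, we compute $f(w)$ in polynomial time by rewriting $w$ in the free generators of $F^*$ and using Lemma~\ref{lemFree} and the evaluator for $G_{i+1}$.

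We claim that $f\in\calT(F^*)$ lies in $\calT(F_i)$ if and only if
\begin{equation}\label{eqConsistent}
f(trt^{-1})=f(r)\,\bar t^{\,-1}\qquad\text{for all }t\in A_i\text{ and }r\in\calS_i.
\end{equation}
These conditions are clearly necessary. If they hold, write $g\in F_i$ as $g=ut$ with $u\in F^*$ and $t\in A_i$. Then $f(grg^{-1})=f(trt^{-1})\bar u^{-1}=f(r)\bar g^{-1}$. The elements $grg^{-1}$ generate $R_i$, so $f$ commutes with the action of $F_i$. This proves the claim.

Thus generators of $\calT(F_i)$ are obtained from generators of $\calT(F_{i+1})$ by solving the polynomially many linear equations \eqref{eqConsistent}. We record their values on the relator list of the evaluator for $G_i$, and reduce them to a generating set of at most the rank of the ambient module. From then on they are evaluated by the evaluator for $G_i$ alone, so the cost of a step does not depend on the number of earlier steps. The case $i=0$ gives the result.
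\end{proof}

\subsection{Second cohomology and the Schur multiplier}
Let $X$ and $\calR=(r_1,\dots,r_s)$ be as in Proposition~\ref{propTails}, and write $H=F/R$ with $F=F(X)$.

\begin{proof}[Proof of Theorem~\ref{thmCohom}]
A derivation $F\to V$ can be prescribed arbitrarily on $X$, and its values on $\calR$ are found by evaluating the relators in $H\ltimes V$. This gives $\calD(F)$ as a subspace of $\calT(F)\leq V^s$. By \eqref{eqMacLane}, a basis of a complement represents a basis of $H^2(H,V)$. One call of the evaluator computes a value \eqref{eqCocycle} of the corresponding cocycles. Finally, given a normalised cocycle, we evaluate $\calR$ at the elements $(\bar x,0)$ of the extension it defines. This yields a tail map in the same class, whose coordinates are found by linear algebra.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmSchur}]
Apply Proposition~\ref{propTails} to the trivial module $\Z_q$ with $q=|H|$. The relators in $\calR$ generate the abelian group $R/[R,F]$, so $R/[R,F]=\Z^s/\Lambda$ for some lattice $\Lambda$. The group $\calT(F)\leq\Z_q^s$ is the annihilator of $\Lambda$ under the standard pairing. Taking its annihilator in $\Z^s$, we obtain $\Lambda+q\Z^s$.

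Let $\varepsilon\colon\Z^s\to\Z^X$ be given by the exponent sums of the relators. By Hopf's formula,
\[
H_2(H,\Z)\cong(R\cap[F,F])/[R,F]=\ker\varepsilon/\Lambda,
\]
and this group is annihilated by $q$. If $\lambda\in\Lambda$ and $\lambda+qv\in\ker\varepsilon$, then $v\in\ker\varepsilon$, and so $qv\in\Lambda$. Hence $\Lambda=(\Lambda+q\Z^s)\cap\ker\varepsilon$. We can therefore compute $\Lambda$, and a Smith normal form gives the invariants of $H_2(H,\Z)$.

Choose a complement to $\ker\varepsilon$ in $\Z^s$. Projection along it defines a surjective tail map $f\colon R\to\ker\varepsilon/\Lambda$, and $E_f\cong F/\ker f$ is a Schur cover of $H$ by Schur's construction, see \cite[Section~11.4]{rob}. After embedding the multiplier in a power of $\Z_q$, the evaluator computes $f$, and hence the multiplication of $E_f$. We make $E_f$ a hybrid group by appending to the series of $H$ a series of the multiplier with elementary abelian factors. The primes involved divide $|H|$ and so are at most $n$.
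\end{proof}

\section{Construction of the cover and lifting epimorphisms}\label{secCover}

\noindent Let $F_e$ be free on $y_1,\dots,y_e$, and let $F_e\to H$, $y_i\mapsto h_i$, be an epimorphism with kernel $M$. For a semisimple $\Z_pH$-module $V$, let $M_V$ be the intersection of the kernels of all tail maps $M\to V$. Then $M/M_V$ is the largest $F_e$-invariant quotient of $M$ that embeds in a direct sum of copies of $V$. For simple $V$, the group $F_e/M_V$ is therefore the cover $\hat H_{V,e}$ of \cite{DH}. We prove Theorem~\ref{thmCover} by constructing $F_e/M_V$ for every semisimple $V$.

\begin{proof}[Proof of Theorem~\ref{thmCover}]
Let $F=F(X)$ and $\calR$ be as in Proposition~\ref{propTails}. The group $F^*=F*F_e$ maps onto $H$, and it is free on $X$ and the relators $\sigma(h_i)^{-1}y_i$. By Lemma~\ref{lemFree} we can compute a basis $f_1,\dots,f_d$ of $\calT(F^*)$ and evaluate its elements in polynomial time. Together they form a tail map $f$ with values in $V^d$, so we can compute in $E_f$ and evaluate the homomorphism $\Phi_f$ of \eqref{eqPhi}.

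As the $h_i$ generate $H$, there is a retraction $F^*\to F_e$ that preserves values. Hence every tail map on $M$ extends to an element of $\calT(F^*)$. It follows that $F_e\cap\ker\Phi_f=M_V$, and $\hat H=\Phi_f(F_e)$ is isomorphic to $F_e/M_V$.

Next we determine $A=\hat H\cap V^d$. For each $x\in X$, find a straight-line program from $h_1,\dots,h_e$ to $\bar x$, and evaluate it at the $\Phi_f(y_i)$. This defines a homomorphism $\theta\colon F\to\hat H$ that lifts $F\to H$. Let $A_0\leq A$ be the submodule generated by the elements $\theta(r)$ with $r\in\calR$ and the elements $\theta(\sigma(h_i))^{-1}\Phi_f(y_i)$. The group $\hat H/A_0$ is generated by the images of $\theta(X)$, and these satisfy $\calR$. Thus $|\hat H/A_0|\leq|H|$ and $A_0=A$.

The map $h\mapsto\theta(\sigma(h))$ provides preimages in $\hat H$. We lift the series $N_i$ and the sequence $x_1,\dots,x_l$, and append a basis of $A$. To find a normal word in $\hat H$, we find the normal word of the image in $H$, divide by its lift, and express the remainder in this basis. Hence $\hat H$ is a hybrid group of size $n+p\dim A$ whose basic operations take polynomial time.
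\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmLift}]
Let $G=\langle y_1,\dots,y_e\mid w_1,\dots,w_k\rangle$, and construct $\hat H$ for $h_i=\varphi(y_i)$. The elements $\Phi_f(w_j)$ lie in $A$; let $B$ be the submodule they generate. As in \cite[Section~6]{DH}, the group $K=\hat H/B$ is the required quotient. Indeed, it is a quotient of $G$, and its kernel $A/B$ over $H$ is a direct sum of copies of $V$. For any other such quotient $K'$, the kernel of $F_e\to K'$ contains $M_V$ and all $w_j$, so $K'$ is a quotient of $K$.

Replacing the basis of $A$ by one of $A/B$ makes $K$ a hybrid group of polynomial size, and each of its basic operations uses polynomially many basic operations of $H$. The construction can therefore be repeated any fixed number of times in polynomial time.
\end{proof}

Iterated covers also give the cohomology of modules that are not semisimple.

\begin{corollary}\label{corLoewy}
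For every fixed $k$, Theorem~\ref{thmCohom} holds for $\Z_pH$-modules that are given with a series $V=V_0\geq\dots\geq V_k=0$ of submodules with semisimple factors.
\end{corollary}
\begin{proof}
We may assume that $p$ divides $|H|$, so $p\leq n$. Let $F=F(X)$ with $X$ efficient, and write $H=F/R_0$. For $i<k$, let $F/R_{i+1}$ be the cover of $F/R_i$ constructed above for the module $V_i/V_{i+1}$. If $f\colon R_0\to V$ is a tail map with $f(R_i)\leq V_i$, then it induces a tail map $R_i\to V_i/V_{i+1}$, and so $f(R_{i+1})\leq V_{i+1}$. Hence every tail map vanishes on $R_k$. Thus $\calT(F)$ consists of the $F$-equivariant homomorphisms from $P=R_0/R_k$ to $V$.

The group $P$ is generated by a final segment of the polycyclic sequence of the hybrid group $F/R_k$. We can compute its polycyclic presentation and the action of $X$ on its generators, so these homomorphisms are the solutions of a linear system of polynomial size. They are evaluated by computing normal words in $P$. Straight-line programs from $X$ to the generators of $P$ give the values of derivations, and of the tail map of a given extension, on those generators. We conclude as in the proof of Theorem~\ref{thmCohom}.
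\end{proof}

\section{Practical aspects and limitations}

\noindent The algorithms have not been implemented, and we have not tried to minimise exponents. The procedure of Section~\ref{secSolv} is simple: it removes each syllable with at most $n^2$ pushes, all computed in the given group. By contrast, the fillings of Proposition~\ref{propSimple} use very large lists of relators, and an implementation would need smaller ones.

Two questions remain open. The exponent in Theorem~\ref{thmLift} grows with the number of lifting steps, and the exponent in Corollary~\ref{corLoewy} grows with $k$. We therefore obtain no polynomial bound for an unbounded number of steps, nor for arbitrary modules. The reason is that a syllable is determined by data in $Q$ only when the extension is central. For the same reason, our method requires arithmetic in the given group, and it does not decide whether collection in a suitable polycyclic presentation can always be done in polynomially many steps, as asked in \cite{NN}.

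\appendix
\section{Proof of the lemma on classical groups}\label{app}

\begin{proof}[Proof of Lemma~\ref{lemWitt}]
Suppose first that $W$ carries a form. We use Witt's theorem and the fact that, in a non-degenerate space, a subspace of dimension $j$ lies in a non-degenerate subspace of dimension at most $2j$; see \cite[Chapter~7]{taylor}. Write $W=A_1\perp\dots\perp A_k$ with non-degenerate summands of dimension $1$ or $2$. Let $I_i$ be the isometry group of $W_i=A_{i+1}\perp\dots\perp A_k$, acting trivially on $A_1,\dots,A_i$. Let $g\in I_i$.

For a), choose a non-degenerate subspace $B\leq W_i$ of dimension at most $8$ that contains $A_{i+1}+A_{i+1}g$. By Witt's theorem, some isometry $t$ of $B$ agrees with $g$ on $A_{i+1}$. Extend $t$ by the identity on $B^\perp$. Then $t\in Z$ and $gt^{-1}\in I_{i+1}$.

For b), choose a non-degenerate subspace $B\leq W_i$ of dimension at most $2\rk(g-1)$ that contains $W(g-1)$. The fixed space of $g$ is $(W(g-1))^\perp$, which contains $B^\perp$. So $g$ lies in the isometry group of $B$. Applying a) along a chain for $B$ writes $g$ as a product of at most $\dim B$ elements of $Z\cap I_i$.

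Now let $I=\GL(W)$, and let $w_1,\dots,w_k$ be a basis. Let $I_i=\GL(W_i)$ with $W_i=\langle w_{i+1},\dots,w_k\rangle$, acting trivially on $w_1,\dots,w_i$. If $U\leq W_i$ has dimension at most $j$ and $C\leq W_i$ has codimension at most $j$, then $W_i=B\oplus B'$ with $U\leq B$, $B'\leq C$ and $\dim B\leq2j$; take for $B'$ a complement to $U\cap C$ in $C$. Let $g\in I_i$.

For a), apply this to $U=\langle w_{i+1},w_{i+1}g\rangle$ and $C=W_{i+1}\cap W_{i+1}g$. The group $\GL(B)$ is transitive on pairs consisting of a hyperplane and a vector outside it. Hence some $t\in\GL(B)$, extended by the identity on $B'$, maps $w_{i+1}$ to $w_{i+1}g$ and $W_{i+1}$ to $W_{i+1}g$. Then $t\in Z$ and $gt^{-1}\in I_{i+1}$. For b), let $U$ and $C$ be the image and the kernel of $g-1$ on $W_i$. Then $g$ preserves $B$ and fixes $B'$ pointwise, and we conclude as before.
\end{proof}

\end{document}
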